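\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cin}{\mathfrak c_{1,n}}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{P}}

\title{\textbf{An Elementary Proof of Asymptotic Normality in High-Dimensional Linear Mediation Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

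\begin{abstract}
The indirect effect in a linear mediation model can be estimated at the parametric rate, with a Gaussian limit, even when the numbers of mediators and confounders are proportional to the sample size and the coefficients are dense. This was recently shown by Lahiry, Mukherjee and Sur. Their proof rests on deterministic equivalents and on a central limit theorem for bilinear forms of resolvents.

We give a short proof of the same theorem that quotes no result from random matrix theory. The estimation error is a combination of four independent scalar variables. Three of them are elementary. The fourth is a continued fraction in independent chi-square variables, and one contracting recursion gives both its centering and its fluctuations. The limit theorems for the cross-fitted and pathwise estimators follow in a few lines. The argument also puts the limiting variance in a simple form, from which the optimal ridge penalty can be read off.
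\end{abstract}

\section{Introduction}

Mediation analysis asks what part of the effect of an exposure is carried by intermediate variables \cite{BK86}. When there are many such variables, each with a small effect, methods that rely on sparsity do not apply. Lahiry, Mukherjee and Sur \cite{LMS} treat this situation for $m$ independent observations from the linear structural equation model
\begin{equation}\label{eq:model}
Y_i=\theta^\top M_i+\theta_AA_i+\theta_C^\top C_i+\delta_i,
\qquad
M_i=\beta A_i+\beta_CC_i+\epsilon_i .
\end{equation}
Here $Y_i\in\R$ is the outcome, $A_i\in\R$ the exposure, $M_i\in\R^p$ the vector of mediators and $C_i\in\R^d$ the vector of confounders. Both $p$ and $d$ are proportional to $m$. The vectors $\beta,\theta\in\R^p$ are written $\beta_A,\theta_M$ in \cite{LMS}.

\subsection{Measures of mediation effects}

The \emph{global mediation effect} is $\gamma:=\beta^\top\theta$, and the \emph{pathwise effect} of mediator $j$ is $\eta_j:=\beta_j\theta_j$. The procedure of \cite{LMS} estimates $\beta$ by least squares on one half of the sample and $\theta$ by a rescaled partial ridge regression on the other half. Their main theorem states that the inner product of the two estimates is asymptotically normal around $\gamma$ at the rate $\sqrt m$. Our aim is to prove this theorem by elementary means.

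\subsection{Ridge regression and Wishart resolvents}

The only proof of the theorem that we know is the original one. It uses ten lemmas, together with the Mar\v cenko--Pastur theorem and the central limit theorem of Yin and Zhou \cite{YZ} for bilinear forms of the resolvent under elliptical sampling.

Several other lines of work concern linear functionals of ridge estimators. Bellec and Zhang \cite{BZ} use Stein's formula to obtain asymptotic normality after a data-dependent bias correction. Louart \cite{Louart} proves a quantitative limit theorem for regularized M-estimators, centered at the mean. Lam, D\"ornemann and Dette \cite{LDD} allow non-Gaussian designs and obtain a scalar bias correction when the signal vanishes.

Our main tool comes from a different literature. Silverstein \cite{Silverstein} and Dumitriu and Edelman \cite{DE} reduce a Gaussian matrix to a bidiagonal matrix with independent chi entries. The continued fraction used below is the resolvent form of that reduction, although we derive it directly. Dette and Nagel \cite{DN} and Duy \cite{Duy} use such models to prove central limit theorems for spectral measures, starting from polynomial test functions; theirs is the closest earlier method. The asymptotic normality of resolvent entries is itself well known \cite{TZ,BMP,ORS}. So are the use of rotation invariance for ridge regression \cite{Dicker} and the study of random continued fractions by contraction \cite{DF}. Our contribution is a direct route from these ideas to the mediation theorem.

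\subsection{Challenges in the proof}

The correction for ridge shrinkage is a deterministic constant, so a proof must locate the center of a Wishart resolvent to within $o(m^{-1/2})$. It must also find the fluctuations of that resolvent and combine them with the errors of two regressions. Finally, cross-fitting uses every observation twice. In \cite{LMS} the first two tasks are carried by \cite{YZ}, and the last needs three further lemmas.

\subsection{Our Contributions}

\begin{enumerate}
\item We prove the main theorem of \cite{LMS} for the same estimator and with the same limiting variance (Theorem~\ref{thm:plugin}). The only limit theorem we need beyond the law of large numbers and Slutsky's theorem is the classical one for chi-square variables.
\item We observe that the two halves of the cross-fitted estimator are independent and identically distributed once the designs have full rank. The cross-fitting theorem is then immediate (Theorem~\ref{thm:cf}). The pathwise theorems need no new argument either (Theorem~\ref{thm:path}).
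\item We express the limiting variance through the root of one quadratic equation, and we find the penalty that minimizes it (Remark~\ref{rem:tuning}).
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{sec:setup} lists the assumptions, Section~\ref{sec:main} states the results and Section~\ref{sec:outline} describes the argument. Appendix~\ref{app:var} checks that our variance formulas agree with those of \cite{LMS}. The complete proofs are in Appendices~\ref{app:main} and~\ref{app:lemmas}.

\subsection{Notations}

A vector or matrix is \emph{standard Gaussian} if its entries are independent $N(0,1)$ variables. We write $e_j$ for the $j$th coordinate vector and $\|\cdot\|$ for the Euclidean norm. The symbol $\chi^2_i$ denotes a chi-square variable with $i$ degrees of freedom, and $\chi^2_i:=0$ for $i\le0$. Limits are taken as $m\to\infty$.

\section{Preliminaries}\label{sec:setup}

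\subsection{Setup and assumptions}

Let $Y$, $M$, $B$, $D$ and $E$ have rows $Y_i$, $M_i^\top$, $(A_i,C_i^\top)$, $\delta_i$ and $\epsilon_i^\top$, respectively. Write $m=2n$ and divide the rows into two folds of size $n$, indicated by a subscript $s\in\{a,b\}$. The dimensions satisfy
\[
r:=n-d-1\ge1,\qquad c_n:=\frac pr\to c\in(0,\infty),\qquad \frac{d+1}n\to c_2\in(0,1).
\]
The parameters in \eqref{eq:model} are deterministic and may depend on $n$.

\begin{assumption}\label{ass:rows}
The rows of $B$ are i.i.d., $\PP(\operatorname{rank}B_a=d+1)\to1$, and
$e_1^\top(B_a^\top B_a/n)^{-1}e_1\pto\tau/(1-c_2)$ for some $\tau\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{ass:errors}
$E$ and $D$ are standard Gaussian, and $B$, $E$, $D$ are independent.
\end{assumption}

\begin{assumption}\label{ass:signal}
$\|\beta\|^2\to\fb\in(0,\infty)$, $\|\theta\|^2\to\ft\in(0,\infty)$ and $\beta^\top\theta\to\fg$.
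\end{assumption}

\begin{assumption}\label{ass:tune}
The ridge penalty is $\lambda=\kappa r$ for a fixed $\kappa>0$.
\end{assumption}

\begin{assumption}[for the pathwise effect only]\label{ass:path}
$\beta_j$ and $\theta_j$ do not depend on $n$ and are not both zero.
\end{assumption}

These are the assumptions of \cite{LMS}, with their normalization of the known error variances. Our $c$ and $\kappa$ are their $c_1$ and $\kappa_1$. They impose further conditions on the mean and covariance of the rows of $B$, which we do not need.

\subsection{The shrinkage factor}

The polynomial $(1-x)(1-cx)-\kappa x$ is positive at $0$ and negative at $1$, so it has exactly one root $\alpha\in(0,1)$. Put
\begin{equation}\label{eq:alpha}
q:=1-\alpha,\qquad \nu:=\frac1{1-c\alpha^2},\qquad\text{so that}\qquad q(1-c\alpha)=\kappa\alpha .
\end{equation}
In particular $c\alpha<1$. We record three consequences:
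\begin{equation}\label{eq:ids}
\alpha(\kappa+cq)=q,\qquad
\partial_\kappa q=\alpha^2\nu,\qquad
\alpha q-\kappa\alpha^2\nu=c\alpha^2q^2\nu .
\end{equation}
The first rearranges \eqref{eq:alpha}. The second follows by differentiating $\kappa=1/\alpha-1-c+c\alpha$. For the third, the left side equals $\alpha q\nu\{(1-c\alpha^2)-(1-c\alpha)\}$.

We write $\alpha_n,q_n$ for the same quantities with $c_n$ in place of $c$. They converge to $\alpha,q$.

\section{Main Results}\label{sec:main}

\subsection{Inference for the global mediation effect}

\subsubsection{Estimators of $\theta$ and $\beta$}

Let $\Rn$ be the event that both $B_a$ and $B_b$ have rank $d+1$, and let $P_s^\perp$ be the projection onto the orthogonal complement of the columns of $B_s$. On $\Rn$, the partial ridge and least squares estimators from fold $s$ are
\[
\breve\theta_s:=(M_s^\top P_s^\perp M_s+\lambda I)^{-1}M_s^\top P_s^\perp Y_s,
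\qquad
\hat\beta_s:=M_s^\top B_s(B_s^\top B_s)^{-1}e_1 .
\]
Off $\Rn$ both are set to zero. The bias correction of \cite{LMS}, spelled out in their Appendix~G, is $\cin:=(1-\kappa f_{1,n})^{-1}$, where $f_{1,n}$ is the unique positive solution $f$ of
\begin{equation}\label{eq:fn}
\kappa f+\E\left[\frac{fT}{1+c_nfT}\right]=1,\qquad T:=\frac{\chi^2_p}{\sqrt{p^2+2p}} .
\end{equation}

\subsubsection{Plug-in estimator for $\gamma$ and its behavior}

Define $\hat\gamma:=\cin\hat\beta_b^\top\breve\theta_a$ and
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{\tau\ft+\nu\bigl\{(\fb+c\tau)(1+q^2\ft)+q^2\fg^2\bigr\}}{1-c_2}.
\end{equation}
Appendix~\ref{app:var} shows that this is the constant $\sigma^2$ of \cite{LMS}.

\begin{theorem}[Theorem 3.1 of \cite{LMS}]\label{thm:plugin}
Under Assumptions \ref{ass:rows}--\ref{ass:tune},
\[
\sqrt m\,(\hat\gamma-\gamma)\dto N(0,2\sigma^2).
\]
\end{theorem}

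\subsubsection{Cross-fitted estimator for $\gamma$ and its behavior}

Let $\hat\gamma':=\cin\hat\beta_a^\top\breve\theta_b$ be the estimator with the folds exchanged, and let $\hat\gamma_{cf}:=(\hat\gamma+\hat\gamma')/2$.

\begin{theorem}[Theorem 3.2 of \cite{LMS}]\label{thm:cf}
Under Assumptions \ref{ass:rows}--\ref{ass:tune},
\[
\sqrt m\,(\hat\gamma_{cf}-\gamma)\dto N(0,\sigma^2).
\]
\end{theorem}

\begin{remark}\label{rem:tuning}
In \cite[Appendix H.2]{LMS} a grid search is proposed for $\kappa$, since no closed form for the optimum was apparent. Formula \eqref{eq:sigma} provides one. It depends on $\kappa$ only through $\nu(1+\omega q^2)$, where $\omega:=\ft+\fg^2/(\fb+c\tau)$. By \eqref{eq:alpha} and \eqref{eq:ids}, the derivative of this expression in $\kappa$ is $2\alpha^3\nu^3(\omega\kappa-c)$. Hence $\sigma^2$ is minimized exactly at $\kappa=c/\omega$.
\end{remark}

\subsection{Inference for the pathwise mediation effect}

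Let $\hat\eta_j:=\cin\hat\beta_{b,j}\breve\theta_{a,j}$, and let $\hat\eta_{j,cf}$ be its average with the estimator that exchanges the folds. Put
\begin{equation}\label{eq:sigmaj}
\sigma_j^2:=\frac{\tau\theta_j^2+\nu\beta_j^2\bigl\{1+q^2(\ft+\theta_j^2)\bigr\}}{1-c_2}.
\end{equation}

\begin{theorem}[Theorems 3.4 and 3.5 of \cite{LMS}]\label{thm:path}
Under Assumptions \ref{ass:rows}--\ref{ass:path},
\[
\sqrt m\,(\hat\eta_j-\eta_j)\dto N(0,2\sigma_j^2),
\qquad
\sqrt m\,(\hat\eta_{j,cf}-\eta_j)\dto N(0,\sigma_j^2).
\]
\end{theorem}

\section{Proof Outline}\label{sec:outline}

\subsection{Reduction to four scalar variables}

After the exposure and confounders are projected out, $\breve\theta_a$ is an ordinary ridge estimator with an $r\times p$ standard Gaussian design $Z$. Its shrinkage is described by the matrix $Q=\lambda(Z^\top Z+\lambda I)^{-1}$. We regard $\hat\beta_b$ as an independent direction in which $\breve\theta_a$ is evaluated. The error then has four sources: the error of $\hat\beta_b$ along $\theta$, the component of $Q\theta$ along $\theta$, the component of $Q\theta$ orthogonal to $\theta$, and the outcome noise.

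The first and last are conditionally Gaussian. The third points in a uniformly random direction. Only the second needs work, and it is a single diagonal entry of $Q$.

\subsection{A recursion for the diagonal entry}

Removing one column and then one row of $Z$ expresses this entry through two chi-square variables and the same entry for a smaller matrix. The deviation from $q_n$ satisfies an exact linear recursion, \eqref{eq:AR} below, whose random coefficient is at most $c_n\alpha_n<1$. This bound shows that the deviation is of order $r^{-1/2}$. The coefficient therefore converges to $c\alpha^2$, and the deviation is asymptotically a geometric series of independent Gaussian variables. Eigenvalues and their limiting distribution never enter, and the cases $c<1$, $c=1$ and $c>1$ are treated together.

\section{Discussion}

The proof shows that the limit theorems of \cite{LMS} come down to one scalar recursion. It uses the Gaussian law of the errors in an essential way, as the original proof does. It says nothing about non-Gaussian errors or an unknown error covariance, two questions raised in \cite{LMS}. We have not revisited the variance estimators of their Theorems 3.3 and 3.6. The optimal penalty of Remark~\ref{rem:tuning} depends on unknown quantities, and a limit theorem for a data-driven version would need a further argument.

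\appendix

\section{Exact formula for the limiting variances}\label{app:var}

This appendix only translates notation and is not used in the proofs. The variances in \cite[Appendix A]{LMS} are, with $f_5:=\tau/(1-c_2)$,
\[
\varphi_1f_5+\varphi_2\fb+\varphi_3f_5\ft+\varphi_4(\fb\ft+\fg^2)
\qquad\text{and}\qquad
f_5\theta_j^2+\varphi_2\beta_j^2+\varphi_4\beta_j^2(\theta_j^2+\ft).
\]
To define the coefficients, let $f_1(\kappa)$ be the positive root of $c\kappa f^2+(1-c+\kappa)f=1$ and let $f_2:=\partial_\kappa(\kappa f_1)$. For $z<0$ let
\[
g_1:=cf_1(-z),\quad g_2:=\frac{-1}{zf_1(-z)}-1,\quad
\mathsf d:=\frac{(zg_1)'(zg_2)'}{z^2g_1'g_2'},\quad
h_1:=\frac{c\,(zg_2)'}{z^4(1-\mathsf d)g_1'} .
\]
Then
\[
(\varphi_1,\varphi_2,\varphi_3,\varphi_4):=\frac1{(1-\kappa f_1)^2}
\left(cf_2,\ \frac{f_2}{1-c_2},\ 1-\kappa f_1-\kappa f_2,\ \frac{\kappa^2(\kappa f_1)^4h_1(-\kappa)}{c(1-c_2)}\right).
\]

By \eqref{eq:alpha} and \eqref{eq:ids}, $f_1=q/\kappa$, $f_2=\alpha^2\nu$ and $1-\kappa f_1-\kappa f_2=\alpha^2(1+cq^2\nu)$. At $z=-\kappa$ we have $1+g_2=1/q$ and $1+g_1=q/(\kappa\alpha)$, so $zg_1=-c/(1+g_2)$ and $zg_2=-1/(1+g_1)$. Differentiating these two identities gives $(zg_1)'=cq^2g_2'$ and $(zg_2)'=(\kappa\alpha/q)^2g_1'$. Hence $\mathsf d=c\alpha^2$ and $h_1(-\kappa)=c\alpha^2\nu/(\kappa q)^2$. Therefore
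\[
(\varphi_1,\varphi_2,\varphi_3,\varphi_4)=\left(c\nu,\ \frac{\nu}{1-c_2},\ 1+cq^2\nu,\ \frac{q^2\nu}{1-c_2}\right),
\]
and substitution gives \eqref{eq:sigma} and \eqref{eq:sigmaj}.

\section{Proofs of Main Theorems}\label{app:main}

Since $\PP(\Rn)\to1$, conditioning on $\Rn$ changes no limit in probability or in distribution. We work under $\PP(\,\cdot\mid\Rn)$ throughout. We use three lemmas, all proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:reduce}
For $s\in\{a,b\}$,
\[
\hat\beta_s=\beta+\sqrt{\tau_s/r}\;\xi_s,
\qquad
\breve\theta_s=(Z_s^\top Z_s+\lambda I)^{-1}Z_s^\top(Z_s\theta+\varepsilon_s).
\]
Here $\xi_s\in\R^p$, $Z_s\in\R^{r\times p}$ and $\varepsilon_s\in\R^r$ are standard Gaussian, and $\tau_a\overset d=\tau_b\pto\tau$. The eight objects $\tau_s,\xi_s,Z_s,\varepsilon_s$ are independent.
\end{lemma}

\begin{lemma}\label{lem:diag}
Let $Z\in\R^{r\times p}$ be standard Gaussian and put
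\[
S:=Z^\top Z/r,\qquad Q:=\kappa(S+\kappa I)^{-1},\qquad H:=S(S+\kappa I)^{-2}.
\]
For any deterministic unit vectors $e\in\R^p$,
\[
\sqrt r\,(e^\top Qe-q_n)\dto N(0,2\alpha^2q^2\nu)
\qquad\text{and}\qquad
e^\top He\pto\alpha^2\nu .
\]
\end{lemma}

\begin{lemma}\label{lem:center}
$\cin\alpha_n=1+O(1/p)$.
\end{lemma}

\subsection{Proof for the plug-in estimator}

\begin{proof}[Proof of Theorem \ref{thm:plugin}]
Write $v:=\hat\beta_b$, $Z:=Z_a$ and $\varepsilon:=\varepsilon_a$. By Lemma~\ref{lem:reduce}, $v$ is almost surely nonzero and is independent of $(Z,\varepsilon)$. Since $\|\xi_b\|^2/r\pto c$, the same lemma gives
\begin{equation}\label{eq:v}
\zeta_0:=\sqrt r\,(v-\beta)^\top\theta\dto N(0,\tau\ft),\qquad
\|v\|^2\pto\fv:=\fb+c\tau,\qquad
v^\top\theta\pto\fg .
\end{equation}
We use nothing else about $v$.

\medskip\noindent\emph{Decomposition.}
With $S,Q,H$ as in Lemma~\ref{lem:diag},
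\[
\breve\theta_a-\alpha_n\theta=-(Q-q_nI)\theta+r^{-1}(S+\kappa I)^{-1}Z^\top\varepsilon .
\]
Put $e:=\theta/\|\theta\|$ and write
\[
Qe=Xe+Ru,\qquad v=(v^\top e)e+Lw,
\]
where $R,L\ge0$ and $u,w$ are unit vectors orthogonal to $e$. If $L=0$, take any fixed such $w$. Almost surely $e$ is not an eigenvector of $S$ and $Zv\ne0$, so $R>0$ and $v^\top Hv>0$. We obtain the identity
\begin{equation}\label{eq:four}
\sqrt r\left(\frac{v^\top\breve\theta_a}{\alpha_n}-\beta^\top\theta\right)
=\zeta_0+\frac1{\alpha_n}\Bigl\{-(v^\top\theta)\,\zeta_1-\|\theta\|LR\,\zeta_2+\sqrt{v^\top Hv}\;\zeta_3\Bigr\},
\end{equation}
where
\[
\zeta_1:=\sqrt r\,(X-q_n),\qquad
\zeta_2:=\sqrt r\,w^\top u,\qquad
\zeta_3:=\frac{v^\top(S+\kappa I)^{-1}Z^\top\varepsilon}{\sqrt{r\,v^\top Hv}} .
\]

\medskip\noindent\emph{The four variables are independent.}
The variable $\zeta_0$ is a function of $v$, and $X=e^\top Qe$ is independent of $v$. If $\Omega$ is orthogonal and fixes $e$, replacing $Z$ by $Z\Omega^\top$ preserves its law and sends $(X,u)$ to $(X,\Omega u)$. So, given $(v,X)$, the vector $u$ is uniform on the unit sphere of $e^\perp$, and $\zeta_2$ has the law of $\sqrt r\,g_1/\|g\|$ with $g\in\R^{p-1}$ standard Gaussian. Given $(v,Z)$, the variable $\zeta_3$ is $N(0,1)$.

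Thus $\zeta_0,\dots,\zeta_3$ are independent. By \eqref{eq:v}, Lemma~\ref{lem:diag} and $\|g\|^2/r\pto c$, they converge to centered Gaussian variables with variances $\tau\ft$, $2\alpha^2q^2\nu$, $1/c$ and $1$.

\medskip\noindent\emph{The coefficients converge.}
By \eqref{eq:v},
\[
\|\theta\|^2L^2=\|v\|^2\|\theta\|^2-(v^\top\theta)^2\pto\fv\ft-\fg^2 .
\]
By rotation invariance, $v^\top Hv/\|v\|^2$ has the law of $e^\top He$, so $v^\top Hv\pto\alpha^2\nu\fv$. Finally $Q^2=Q-\kappa H$, so Lemma~\ref{lem:diag} and \eqref{eq:ids} give
\[
R^2=e^\top Q^2e-X^2=X(1-X)-\kappa\,e^\top He\pto\alpha q-\kappa\alpha^2\nu=c\alpha^2q^2\nu .
\]

\medskip\noindent\emph{Conclusion.}
By Slutsky's theorem, \eqref{eq:four} converges to a centered Gaussian variable with variance
\begin{equation}\label{eq:sum}
\tau\ft+2q^2\nu\fg^2+q^2\nu(\fv\ft-\fg^2)+\nu\fv=(1-c_2)\sigma^2 .
\end{equation}
In particular $v^\top\breve\theta_a=O_P(1)$. By Lemma~\ref{lem:center}, replacing $1/\alpha_n$ by $\cin$ on the left of \eqref{eq:four} therefore changes it by $o_P(1)$. Since $m/r\to2/(1-c_2)$, the theorem follows.
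\end{proof}

\subsection{Proof for the cross-fitted estimator}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
By Lemma~\ref{lem:reduce}, $\hat\gamma$ is a function of $(\tau_b,\xi_b,Z_a,\varepsilon_a)$ and $\hat\gamma'$ is the same function of $(\tau_a,\xi_a,Z_b,\varepsilon_b)$. The two estimators are thus independent and identically distributed, and averaging them halves the variance in Theorem~\ref{thm:plugin}.
\end{proof}

\subsection{Proof for the pathwise mediation effect}

\begin{proof}[Proof of Theorem \ref{thm:path}]
In the proof of Theorem~\ref{thm:plugin}, take $v:=\hat\beta_{b,j}e_j$ and replace $\beta$ by $\beta_je_j$. Then \eqref{eq:v} holds with $\tau\theta_j^2$, $\beta_j^2$ and $\beta_j\theta_j$ in place of $\tau\ft$, $\fv$ and $\fg$. The variance \eqref{eq:sum} becomes
\[
\tau\theta_j^2+2q^2\nu\beta_j^2\theta_j^2+q^2\nu\beta_j^2(\ft-\theta_j^2)+\nu\beta_j^2=(1-c_2)\sigma_j^2 .
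\]
The two halves of $\hat\eta_{j,cf}$ are independent and identically distributed, as above.
\end{proof}

\section{Proofs of the technical Lemmas}\label{app:lemmas}

The projections in Lemma~\ref{lem:reduce} also appear in \cite[Appendices B.2 and C]{LMS}, and Lemma~\ref{lem:center} is proved as in their Proposition~G.1. We include both arguments in full.

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Let $h_s:=B_s(B_s^\top B_s)^{-1}e_1$. Choose, as a function of $B_s$, an $n\times r$ matrix $J_s$ with orthonormal columns and $J_sJ_s^\top=P_s^\perp$. Put
\[
\tau_s:=r\|h_s\|^2,\qquad \xi_s:=E_s^\top h_s/\|h_s\|,\qquad Z_s:=J_s^\top E_s,\qquad \varepsilon_s:=J_s^\top D_s .
\]
Since $B_s^\top h_s=e_1$ and $J_s^\top B_s=0$, the model gives
\[
M_s^\top h_s=\beta+E_s^\top h_s,\qquad J_s^\top M_s=Z_s,\qquad J_s^\top Y_s=Z_s\theta+\varepsilon_s .
\]
These yield the two formulas.

The vector $h_s/\|h_s\|$ and the columns of $J_s$ are orthonormal. So, whatever the value of $B$, the six objects $\xi_s,Z_s,\varepsilon_s$ are conditionally independent and standard Gaussian. The event $\Rn$ imposes the same condition on $B_a$ and on $B_b$ separately, so $\tau_a$ and $\tau_b$ remain independent and identically distributed given $\Rn$. Finally $\tau_s=r\,e_1^\top(B_s^\top B_s)^{-1}e_1\pto\tau$ by Assumption~\ref{ass:rows}.
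\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
\emph{A continued fraction.}
Let $F_{i,j}$ have the law of $x^\top(I+G^\top G/\lambda)^{-1}x$, where $G$ is an $i\times j$ standard Gaussian matrix and $x$ is a unit vector. By rotation invariance this law does not depend on $x$. Note that $F_{0,j}=1$ and $F_{r,p}\overset d=e^\top Qe$.

For $i,j\ge1$, write $G=[\,z\;\;W\,]$ with first column $z$. The Schur complement and Woodbury formulas give
\[
\frac1{[(I+G^\top G/\lambda)^{-1}]_{11}}
=1+\frac{z^\top\{I-W(\lambda I+W^\top W)^{-1}W^\top\}z}{\lambda}
=1+\frac{z^\top(I+WW^\top/\lambda)^{-1}z}{\lambda}.
\]
Given $z$, the last numerator is $\|z\|^2$ times a copy of $F_{j-1,i}$. Hence
\[
F_{i,j}\overset d=\bigl(1+\chi^2_iF_{j-1,i}/\lambda\bigr)^{-1},
\]
with $\chi^2_i$ independent of $F_{j-1,i}$. Apply this along $(r,p),(p-1,r),(r-1,p-1),\dots$ until the first index is zero. Since $\lambda=\kappa r$, we find that $e^\top Qe$ has the law of $X_0$, where
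\begin{equation}\label{eq:cf}
X_k=\left(1+\frac{U_k}{\kappa+V_kX_{k+1}}\right)^{-1},
\qquad U_k\sim\frac{\chi^2_{r-k}}r,\qquad V_k\sim\frac{\chi^2_{p-1-k}}r\qquad(k\ge0),
\end{equation}
and all the $U_k,V_k$ are independent. For $k\ge r$ we have $U_k=0$ and $X_k=1$, so \eqref{eq:cf} defines every $X_k\in(0,1]$.

\medskip\noindent\emph{A linear recursion.}
Equation \eqref{eq:cf} says that $(1-X_k)(\kappa+V_kX_{k+1})=X_kU_k$. Multiply by $\alpha_n$ and substitute $\kappa\alpha_n=q_n-c_n\alpha_nq_n$. Since $\alpha_n+q_n=1$, this gives
\[
X_k-q_n=\alpha_n(1-X_k)(V_kX_{k+1}-c_nq_n)-\alpha_nX_k(U_k-1).
\]
In terms of $\Delta_k:=\sqrt r\,(X_k-q_n)$, $\tilde U_k:=\sqrt r\,(U_k-1)$ and $\tilde V_k:=\sqrt r\,(V_k-c_n)$,
\begin{equation}\label{eq:AR}
\Delta_k=c_n\alpha_n(1-X_k)\,\Delta_{k+1}+\alpha_n(1-X_k)X_{k+1}\,\tilde V_k-\alpha_nX_k\,\tilde U_k .
\end{equation}

Each $c_n\alpha_n$ is less than one, and so is their limit. Thus $\rho:=\sup_nc_n\alpha_n<1$, and
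\[
|\Delta_k|\le\rho|\Delta_{k+1}|+|\tilde U_k|+|\tilde V_k| .
\]
The mean and variance of a chi-square variable give $\E|\tilde U_k|\le\sqrt2+k$ and $\E|\tilde V_k|\le\sqrt{2c_n}+k+1$. Iterating, and using $|\Delta_k|\le\sqrt r$ to discard the remainder, we get
\begin{equation}\label{eq:tight}
\E|\Delta_k|\le\sum_{l\ge0}\rho^l\,\E\bigl(|\tilde U_{k+l}|+|\tilde V_{k+l}|\bigr)\le C_0(k+1),
\end{equation}
with $C_0$ independent of $n$ and $k$.

\medskip\noindent\emph{The Gaussian limit.}
By \eqref{eq:tight}, $\Delta_k=O_P(1)$ and $X_k\pto q$ for each fixed $k$. So \eqref{eq:AR} becomes
\[
\Delta_k=c\alpha^2\Delta_{k+1}+\Gamma_k+o_P(1),\qquad \Gamma_k:=\alpha q\,(\alpha\tilde V_k-\tilde U_k).
\]
The $\Gamma_k$ are independent. By the central limit theorem for chi-square variables, each converges to $N\bigl(0,2\alpha^2q^2(1+c\alpha^2)\bigr)$. For fixed $K$,
\[
\Delta_0=\sum_{k<K}(c\alpha^2)^k\,\Gamma_k+(c\alpha^2)^K\Delta_K+o_P(1).
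\]
By \eqref{eq:tight}, the term $(c\alpha^2)^K\Delta_K$ tends to zero in $L^1$ as $K\to\infty$, uniformly in $n$. Letting first $n$ and then $K$ tend to infinity shows that $\Delta_0$ converges to a centered Gaussian variable with variance
\[
\frac{2\alpha^2q^2(1+c\alpha^2)}{1-c^2\alpha^4}=2\alpha^2q^2\nu .
\]

\medskip\noindent\emph{The limit of $e^\top He$.}
The function $\kappa\mapsto e^\top Qe$ is concave, with derivative $e^\top He$. For $0<h<\kappa$, this derivative lies between the difference quotients over $[\kappa-h,\kappa]$ and $[\kappa,\kappa+h]$. We have shown that $e^\top Qe\pto q$ for every $\kappa>0$, so these quotients converge in probability to those of $q$. Letting $h\to0$ gives $e^\top He\pto\partial_\kappa q=\alpha^2\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:center}]
Let $f:=f_{1,n}\le1/\kappa$ and $\phi(x):=x/(1+c_nx)$. On $[0,\infty)$ we have $0\le\phi'\le1$ and $|\phi''|\le2c_n$. The variable $T$ in \eqref{eq:fn} satisfies $\E T^2=1$ and $0\le1-\E T\le1/p$, so $\E(T-1)^2\le2/p$. By \eqref{eq:fn} and Taylor's theorem,
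\[
|\kappa f+\phi(f)-1|=|\phi(f)-\E\phi(fT)|\le\frac{f+2c_nf^2}p=O(1/p).
\]
By \eqref{eq:ids}, $f^*:=q_n/\kappa$ satisfies $\kappa f^*+\phi(f^*)=q_n+\alpha_n=1$. Since $\phi$ is increasing,
\[
|1/\cin-\alpha_n|=\kappa|f-f^*|\le|\kappa f+\phi(f)-1|=O(1/p).
\]
The claim follows because $\alpha_n\to\alpha>0$.
\end{proof}

\end{document}
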